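\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{The $O(G)$ conjecture for undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $O(G)$ conjecture of Ashley, Marcus and Tuncel extends the road colouring theorem to graphs of variable out-degree. We prove it, together with MacDonald's bunchy factor conjecture, for all connected undirected graphs, and more generally for all strongly connected graphs in which every edge has an edge in the opposite direction. Stable pairs are obtained from random walks on minimal images. For arbitrary directed graphs the conjectures remain open.
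\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{definition}
All graphs are finite and directed, with loops and parallel edges allowed. Vertices are called \emph{states}, and $y$ is a \emph{follower} of $x$ if there is an edge $x\to y$. A \emph{right resolver} is a surjective graph homomorphism $\Phi:G\to H$ which maps the edges leaving each state bijectively onto the edges leaving its image. In this case $H$ is a \emph{factor} of $G$, and $\Phi(e)$ is the \emph{label} of the edge $e$.

The set $V_I$ of states of $G$ over a state $I$ of $H$ is a \emph{fiber}. For $x\in V_I$ and a path $u$ in $H$ starting at $I$, we denote by $x\cdot u$ the endpoint of the lift of $u$ that starts at $x$.
\end{definition}

When $H$ has one state, a right resolver is a road colouring. Every graph has a unique minimal factor $M(G)$ \cite{AMT97}, and $M(G)$ has one state exactly when the out-degree of $G$ is constant.

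\begin{definition}
Two states $x,y\in V_I$ are \emph{stable}, written $x\sim_\Phi y$, if every path $u$ from $I$ has an extension $uv$ with $x\cdot uv=y\cdot uv$. The right resolver $\Phi$ is \emph{synchronizing} if any two states in a fiber are stable; equivalently, each fiber is sent to a single state by some path. We write $H\leq_S G$, and call $H$ a \emph{synchronizing factor} of $G$, if there is such a map $G\to H$.

A \emph{congruence} for $\Phi$ is an equivalence relation $\approx$ which refines the partition into fibers and is preserved by the maps $x\mapsto x\cdot u$. It factors $\Phi$ as a composition of right resolvers $G\to G/{\approx}\to H$.
\end{definition}

In their classification of one-sided Markov chains, Ashley, Marcus and Tuncel asked whether every strongly connected graph $G$ has a unique $\leq_S$-minimal synchronizing factor $O(G)$ \cite[Question 4.6]{AMT97}. The affirmative answer is known as the \emph{$O(G)$ conjecture}. It implies the road colouring theorem, which was conjectured in \cite{AGW77} and proved by Trahtman \cite{Tra09}.

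\begin{definition}
A right resolver is \emph{split} if some state has two distinct followers in the same fiber. A graph $G$ is \emph{bunchy} if the right resolvers $G\to M(G)$, which all have the same fibers, are not split.
\end{definition}

We will use the following results of MacDonald.

\begin{theorem}[\cite{Mac22}; see also {\cite[Sections 2 and 3]{Mor22}}]\label{th:known}
Let $G$ be a strongly connected graph.
\begin{enumerate}
\item[(i)] The relation $\leq_S$ is a partial order. For every right resolver $\Phi$ on $G$, the relation $\sim_\Phi$ is a congruence and $G/{\sim_\Phi}\leq_S G$.
\item[(ii)] There is a unique maximal bunchy factor $B(G)$ of $G$. If $G$ has a bunchy synchronizing factor, then $B(G)\leq_S G$.
\item[(iii)] At most one synchronizing factor of $G$ is both bunchy and $\leq_S$-minimal.
\end{enumerate}
\end{theorem}

MacDonald's \emph{bunchy factor conjecture} states that $B(G)\leq_S G$ for every strongly connected graph $G$. By Theorem \ref{th:known}, it implies the $O(G)$ conjecture.

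Both conjectures hold for constant out-degree \cite{Tra09,BF11,BP14}. MacDonald \cite{Mac22} proved them when $M(G)$ is a cycle of bunches, that is, when each state of $M(G)$ has just one follower. She also proved them for almost bunchy graphs. Morrison \cite{Mor22} extended the latter case to weakly almost bunchy graphs: over each set of at least two parallel edges of $M(G)$, at most one state has its edges ending at pairwise distinct states. He also proved the bunchy factor conjecture for graphs with a bi-resolving map onto $B(G)$.

The class that we treat puts no bound on the number of states with several followers in a fiber, and it allows minimal factors with any number of cycles.

\begin{definition}
A graph is \emph{symmetric} if $x$ is a follower of $y$ whenever $y$ is a follower of $x$. The numbers of edges in the two directions need not agree. An undirected graph is regarded as a symmetric graph by replacing each edge with two opposite edges.
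\end{definition}

Section 2 interprets the problem for undirected graphs and describes the obstacle to the usual method. Section 3 contains criteria for stability that hold in all strongly connected graphs. The main one, Proposition \ref{pr:span}, compares two labellings that differ at a single state. In section 4 we use symmetry to reduce the problem to a random walk on a bipartite graph. In section 5 we analyze this walk and prove the following two theorems.

\begin{definition}
A \emph{recolouring} of a right resolver $\Phi:G\to H$ is a right resolver $G\to H$ that agrees with $\Phi$ on states. Thus, independently for each $x\in V_I$ and each $J$, one may permute the labels of the edges from $x$ into $V_J$.
\end{definition}

\begin{theorem}\label{th:stable}
Let $G$ be a strongly connected symmetric graph. Every split right resolver on $G$ has a recolouring with a nontrivial stability relation.
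\end{theorem}

\begin{theorem}\label{th:main}
Let $G$ be a strongly connected symmetric graph, for instance a connected undirected graph. Then $G$ has a unique $\leq_S$-minimal synchronizing factor $O(G)$. This factor is bunchy, and $B(G)\leq_S G$.
\end{theorem}

Section 6 contains examples. We do not settle the conjectures for arbitrary directed graphs; Remark \ref{rem:limit} indicates where symmetry is needed.

\section{A motivation from undirected graphs}

A partition of the vertices of an undirected graph $G$ is \emph{equitable} if the number of edges from a vertex into a cell depends only on the cell containing that vertex. The equitable partitions are exactly the partitions into fibers of right resolvers. A right resolver names the exits at every vertex so that walkers who start in the same cell can follow the same list of instructions. It is synchronizing if suitable instructions bring all of them to one vertex. Theorem \ref{th:main} says that the exits can always be named so as to synchronize each fiber over $B(G)$.

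The quotient of an undirected graph by an equitable partition is usually not undirected, because the numbers of edges in the two directions between two cells can differ. Symmetry, on the other hand, survives.

\begin{proposition}\label{pr:sym}
Every factor of a symmetric graph is symmetric.
\end{proposition}

\begin{proof}
An edge $I\to J$ of the factor lifts to an edge $x\to y$. There is then an edge $y\to x$, and its image goes from $J$ to $I$.
\end{proof}

This allows us to use the induction introduced in \cite{CKK02,Kar03}: find a stable pair and pass to the quotient.

Trahtman finds a stable pair by recolouring until the functional graph of one letter has a unique tallest tree. MacDonald adapts this to a cycle of bunches, whose stages can be recoloured independently. For a general base $H$, a closed path may use the same set of parallel edges several times, and one change of labels then affects several stages at once (Example \ref{ex:cycle}). Trees of equal height may also be unavoidable (Example \ref{ex:trees}).

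We handle the first difficulty by choosing labels at random at one of the stages, since the averaged transition does not depend on the colouring. We handle the second by showing that, when a construction fails to produce a stable pair, it produces a larger factor of $G$.

\section{General results}

In this section $G$ is any strongly connected graph. Vectors are written as rows. For $\mu\in\br^{V_I}$, the vector $\mu\cdot u$ is the pushforward of $\mu$ by $x\mapsto x\cdot u$, and $\mu(K)=\sum_{x\in K}\mu(x)$.

\begin{definition}
Let $\Phi:G\to H$ be a right resolver, and let $r$ be the least cardinality of a set $V_I\cdot u$. The sets $V_I\cdot u$ of cardinality $r$ are the \emph{minimal images}. Let
$$\cM_\Phi(I)=\operatorname{span}\{1_S : S\subseteq V_I\text{ is a minimal image}\}.$$
\end{definition}

If $S\subseteq V_I$ is a minimal image and $u$ is a path from $I$ to $J$, then $u$ is injective on $S$ and $S\cdot u$ is a minimal image. Hence $\cM_\Phi(I)\cdot u\subseteq\cM_\Phi(J)$. By strong connectedness, every state belongs to a minimal image.

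Two minimal images that differ in one state give a stable pair \cite{Tra09,Mac22}. We need a linear version of this fact.

\begin{lemma}\label{lem:witness}
Suppose $\eta\in\cM_\Phi(I)$ has sum zero and has exactly one negative coordinate, or exactly one positive coordinate. Then $\sim_\Phi$ is nontrivial. This applies, in particular, to any nonzero $\eta\in\cM_\Phi(I)$ with sum zero and at most three nonzero coordinates.
\end{lemma}

\begin{proof}
Changing the sign if necessary, let $y$ be the only state with $\eta(y)<0$. Pick $x$ with $\eta(x)>0$.

Let $u$ be a path from $I$ with $|V_I\cdot u|=r$, and put $K=\{z\in V_I: z\cdot u=y\cdot u\}$. Every minimal image $S\subseteq V_I$ is mapped bijectively onto $V_I\cdot u$, so $|S\cap K|=1=|S|/r$. By linearity, $\eta(K)=\eta(V_I)/r=0$. Therefore $K$ contains all states where $\eta$ is positive, and $x\cdot u=y\cdot u$.

Every path from $I$ extends to such a path $u$, so $x\sim_\Phi y$.
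\end{proof}

Let $w$ be the stationary distribution of the simple random walk on $G$, which leaves each state by a uniformly chosen edge. It is strictly positive and does not depend on any labelling. Its use in road colouring goes back to Friedman \cite{Fri90}.

\begin{lemma}\label{lem:w}
For every right resolver $\Phi$ and every $I$, the restriction $w|_{V_I}$ belongs to $\cM_\Phi(I)$.
\end{lemma}

\begin{proof}
Consider the Markov chain on minimal images which moves from $S\subseteq V_I$ to $S\cdot e$, where $e$ is a uniformly chosen edge leaving $I$. Let $\nu$ be a stationary distribution of this chain. Since $1_S\cdot e=1_{S\cdot e}$, the vector $\sum_S\nu(S)1_S$ is stationary for the simple random walk on $G$. It is therefore a positive multiple of $w$.
\end{proof}

\begin{definition}
A right resolver is \emph{rigid} if it is split and all its recolourings have trivial stability relation. It is \emph{maximal rigid} if its range has the largest number of states among all rigid right resolvers on $G$.

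Two recolourings are \emph{adjacent} if one is obtained from the other by exchanging the labels of two edges which leave the same state and end at distinct states of the same fiber.
\end{definition}

The next lemma is the argument of \cite{Mor22} for weakly almost bunchy graphs.

\begin{lemma}\label{lem:parallel}
Let $\Phi:G\to H$ be rigid, and suppose that some $v\in V_I$ has two distinct followers in $V_J$. Then there is a state in $V_I$ whose edges into $V_J$ end at pairwise distinct states.
\end{lemma}

\begin{proof}
Suppose not. Fix two edges $a\ne b$ from $I$ to $J$. We can recolour so that $x\cdot a=x\cdot b$ for all $x\in V_I\setminus\{v\}$, while $v\cdot a\neq v\cdot b$. If $S$ is a minimal image containing $v$, then
$$1_{S\cdot a}-1_{S\cdot b}=\delta_{v\cdot a}-\delta_{v\cdot b}.$$
By Lemma \ref{lem:witness}, this contradicts rigidity.
\end{proof}

A function that sums to zero on the minimal images of two adjacent colourings cannot distinguish the two exchanged edges, and so it defines a new factor. This is the content of the next proposition. The comparison of weights before and after one exchange is an idea of Kari \cite{Kar03}, who used it for Eulerian graphs.

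\begin{proposition}\label{pr:span}
Let $\Phi,\Phi':G\to H$ be adjacent recolourings of a maximal rigid right resolver. Then, for every state $I$ of $H$,
$$\cM_\Phi(I)+\cM_{\Phi'}(I)=\br^{V_I}.$$
\end{proposition}

\begin{proof}
Let $U(I)$ be the space of functions on $V_I$ that are orthogonal to both $\cM_\Phi(I)$ and $\cM_{\Phi'}(I)$. Suppose that $\Phi'$ is obtained by exchanging the labels $a,b$ at the state $v$. Dots will denote the action for $\Phi$.

Let $e$ be an edge from $I$ to $J$ in $H$, and let $\psi\in U(J)$. Let $\psi_e$ and $\psi_e'$ be the compositions of $\psi$ with the action of $e$ for $\Phi$ and for $\Phi'$. Then
$$\psi_e\perp\cM_\Phi(I),\qquad \psi'_e\perp\cM_{\Phi'}(I).$$
By Lemma \ref{lem:w}, both functions are orthogonal to $w|_{V_I}$. They can differ only at $v$, and $w(v)>0$, so they are equal. Thus $\psi_e\in U(I)$. Taking $e=a$, we also get $\psi(v\cdot a)=\psi(v\cdot b)$.

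For $x,y\in V_I$, put $x\approx y$ if $\psi(x)=\psi(y)$ for all $\psi\in U(I)$. We have shown that $\approx$ is a congruence for $\Phi$ and that $v\cdot a\approx v\cdot b$. Write $\Phi=\Delta\circ\Psi$, where $\Psi:G\to G/{\approx}$ is the quotient map. Then $\Psi$ is split.

If $\Psi_1$ is a recolouring of $\Psi$, then $\Delta\circ\Psi_1$ is a recolouring of $\Phi$. A stable pair for $\Psi_1$ is stable for $\Delta\circ\Psi_1$, because paths in $H$ lift to $G/{\approx}$. Hence $\Psi$ is rigid.

By maximality, the classes of $\approx$ are the fibers of $\Phi$. So every $\psi\in U(I)$ is constant. Since $\psi$ is orthogonal to the positive vector $w|_{V_I}$, it is zero.
\end{proof}

\section{A bipartite graph associated to a route}

Theorem \ref{th:stable} says that a strongly connected symmetric graph has no rigid right resolver. Arguing by contradiction, we assume from now until the end of its proof that $G$ is such a graph and that $G\to H$ is a maximal rigid right resolver. Its recolourings will be called \emph{colourings}.

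\begin{definition}
A \emph{route} of length $m$ is a sequence $p=(I_0,\dots,I_m)$ of states of $H$, each a follower of the preceding one. By Proposition \ref{pr:sym}, the reverse of a route is a route.

Let $G_p$ be the undirected graph with layers $V_{I_t}\times\{t\}$, for $0\le t\le m$, in which $(x,t)$ is joined to $(y,t+1)$ when $y$ is a follower of $x$. A connected component of $G_p$ is \emph{pinched at $t$} if it has exactly one vertex in layer $t$. The route is \emph{pinched} if every component of $G_p$ is pinched at some layer.
\end{definition}

These notions do not depend on the colouring. By symmetry, a path of $H$ along $p$ or along its reverse lifts to a walk in $G_p$. In particular, every vertex has a neighbour in each adjacent layer. If a component is pinched at $t$, then all walks in it that reach layer $t$ do so at the same vertex.

\begin{lemma}
Some route is not pinched.
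\end{lemma}

\begin{proof}
Suppose that all routes are pinched, and fix a colouring. Let $x\in V_I$ have distinct followers $y,y'\in V_J$. Let $u$ be a path from $J$, and let $p$ be the route consisting of $I$ followed by the states visited by $u$. The vertices $(x,0)$, $(y,1)$, $(y',1)$ lie in one component of $G_p$.

If this component is pinched at some $t\ge1$, then $y\cdot u=y'\cdot u$. If it is pinched at $0$, then any path $v$ along the reverse of $p$ satisfies $y\cdot uv=x=y'\cdot uv$. So $y$ and $y'$ are stable, which contradicts rigidity.
\end{proof}

Fix a shortest route $p=(I_0,\dots,I_m)$ that is not pinched. Then $m\geq1$, and the routes
$$p^-=(I_0,\dots,I_{m-1}),\qquad p^+=(I_1,\dots,I_m)$$
are pinched. We regard $G_{p^-}$ and $G_{p^+}$ as subgraphs of $G_p$.

\begin{definition}
The components of $G_{p^-}$ cut out a partition $\cL$ of $V_{I_0}$, whose members are the \emph{left blocks}. The components of $G_{p^+}$ cut out a partition $\cR$ of $V_{I_m}$, whose members are the \emph{right blocks}.

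Let $\Lambda$ be the simple bipartite graph on $\cL\sqcup\cR$ in which $L$ is joined to $R$ if some path of $G$ over $p$ goes from a state in $L$ to a state in $R$.
\end{definition}

Reversing $p$ interchanges left and right, so each statement below has a mirror image.

\begin{lemma}\label{lem:blocks}
The blocks have the following properties.
\begin{enumerate}
\item[(i)] A block with at least two neighbours in $\Lambda$ consists of a single state.
\item[(ii)] Some component of $\Lambda$ has at least two left blocks and at least two right blocks.
\item[(iii)] For any colouring and any path $u$ along the reverse of $p^+$, two states $z,z'\in V_{I_m}$ satisfy $z\cdot u=z'\cdot u$ if and only if they lie in the same right block.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L$ be a left block. Suppose that its component in $G_{p^-}$ is pinched at some $t\geq 1$. Then all followers in layer $1$ of states in $L$ are connected to the vertex in layer $t$ by walks in $G_{p^+}$. So $L$ has only one neighbour in $\Lambda$. If $L$ has two neighbours, its component must therefore be pinched at $0$. Right blocks are treated in the same way.

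(ii) Let $D$ be a component of $G_p$ that is not pinched. The blocks contained in $D$ lie in one component of $\Lambda$. This is clear if $m=1$. If $m\geq2$, every edge of $G_p$ lies in $G_{p^-}$ or in $G_{p^+}$. Moreover, a component of $G_{p^-}$ and a component of $G_{p^+}$ with a common vertex give adjacent blocks, since that vertex lies on a path across all the layers. This proves the assertion.

If $D$ contained only one left block, then its first $m$ layers would form a single component of $G_{p^-}$, and $D$ would be pinched. The same applies to right blocks.

(iii) The lifts of $u$ stay in their components of $G_{p^+}$, and each of these components is pinched.
\end{proof}

Fix a colouring $\Phi$. Let $a$ be an edge from $I_0$ to $I_1$, and let $u$ be a path along $p^+$. For $x\in L$, the right block containing $x\cdot au$ does not depend on $u$. By Lemma \ref{lem:blocks}(i), it does not depend on $x\in L$ either. We denote it by $L\cdot a$. As $a$ varies, $L\cdot a$ runs over all the neighbours of $L$. If $L$ has several neighbours, then $L\cdot a$ is determined by the labels at the single state of $L$.

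In the same way, an edge $j$ from $I_m$ to $I_{m-1}$ defines a map $R\mapsto R\cdot j$ from $\cR$ to $\cL$.

Let $P_a$ and $Q_j$ be the stochastic $0$--$1$ matrices of these maps, and let $P$ and $Q$ be their averages over $a$ and $j$. The matrices $P$ and $Q$ \emph{do not depend on the colouring}, and their positive entries correspond exactly to the edges of $\Lambda$.

For $\mu\in\br^{V_{I_m}}$, define $\bar\mu\in\br^{\cR}$ by $\bar\mu(R)=\mu(R)$. Put
$$\cN_\Phi=\{\bar\mu:\mu\in\cM_\Phi(I_m)\},$$
and write $\bar w$ for the vector obtained in this way from $w|_{V_{I_m}}$.

\begin{lemma}\label{lem:N}
Let $\Phi$ be a colouring.
\begin{enumerate}
\item[(i)] The space $\cN_\Phi$ contains the positive vector $\bar w$ and is invariant under all the matrices $Q_jP_a$.
\item[(ii)] If $S\subseteq V_{I_m}$ is a minimal image, then $\overline{1_S}$ is a $0$--$1$ vector. Each $Q_jP_a$ maps it to another vector of this form.
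\item[(iii)] No vector in $\cN_\Phi$ with sum zero has exactly one positive, or exactly one negative, coordinate.
\item[(iv)] Let $\Phi'$ be adjacent to $\Phi$, and let $\Theta$ be a matrix that leaves both $\cN_\Phi$ and $\cN_{\Phi'}$ invariant. If all rows of $\Theta$ have sum zero and are supported in one set of at most three blocks, then $\Theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $Q_jP_a$ describes the action on blocks of a closed path which runs back along $p$, starting with $j$, and then forward along $p$, starting with $a$. Together with Lemma \ref{lem:w}, this proves (i).

By Lemma \ref{lem:blocks}(iii), a minimal image has at most one state in each block. This gives (ii).

With $u$ as in Lemma \ref{lem:blocks}(iii), the nonzero coordinates of $\mu\cdot u$ are those of $\bar\mu$. So (iii) follows from Lemma \ref{lem:witness} and rigidity.

In (iv), part (iii) shows that $\cN_\Phi\Theta=\cN_{\Phi'}\Theta=0$. By Proposition \ref{pr:span}, we have $\cN_\Phi+\cN_{\Phi'}=\br^{\cR}$.
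\end{proof}

\section{Stable pairs}

Let $d$ be the number of edges from $I_0$ to $I_1$, and fix one of them, $a$. A left block has at most $d$ neighbours, so $d\ge2$ by Lemma \ref{lem:blocks}(ii).

\begin{definition}
A \emph{selection} is a map $\sigma:\cL\to\cR$ that sends each left block to one of its neighbours. We write $P_\sigma$ for its matrix. A colouring \emph{realizes} $\sigma$ if $P_a=P_\sigma$.

The \emph{greedy selection} for a linear order on $\cR$ sends each left block to its first neighbour.
\end{definition}

By Lemma \ref{lem:blocks}(i), every selection is realized by some colouring. For such a colouring $\Phi$, the space $\cN_\Phi$ is invariant under $QP_\sigma$ and $QP$. It is therefore invariant under their Ces\`aro limits
$$\Pi_\sigma=\lim_{n\to\infty}\frac1n\sum_{k<n}(QP_\sigma)^k,\qquad \Pi=\lim_{n\to\infty}\frac1n\sum_{k<n}(QP)^k.$$
All these matrices are block diagonal with respect to the components of $\Lambda$.

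For a greedy selection, each $Q_jP_\sigma$ sends a block to itself or to an earlier block. If $R$ has a common neighbour with an earlier block, then the chain $QP_\sigma$ moves from $R$ to an earlier block with positive probability. Otherwise $R$ is absorbing.

The right blocks of a component can be ordered so that each one, except the first, has a common neighbour with an earlier one. The first block is then absorbing and can be reached from all the others. We say that the resulting selection is \emph{rooted} on that component.

Lemma \ref{lem:parallel}, applied to the states $I_0$ and $I_1$, gives the following fact.
\begin{equation}\label{eq:spare}
\parbox{0.85\textwidth}{If $d\geq3$, then every colouring has an adjacent colouring obtained by exchanging two labels from $I_0$ to $I_1$, both different from $a$.}
\end{equation}

We now show that the components of $\Lambda$ are small. The idea is that, if one component had room for two absorbing blocks, we could isolate that component by giving each of the others a single closed class.

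\begin{lemma}\label{lem:close}
Any two right blocks in the same component of $\Lambda$ have a common neighbour. The same is true for left blocks.
\end{lemma}

\begin{proof}
By reversing $p$, it is enough to consider right blocks. Suppose that $R_1,R_2$ lie in a component $C$ and have no common neighbour.

Order the right blocks of $C$ so that $R_1,R_2$ come first and each later block has a common neighbour with an earlier one. Let $\sigma$ be greedy for this order on $C$, and rooted on every other component. Let $\Phi$ realize $\sigma$, and put
$$\Theta=\Pi_\sigma-\Pi\,\Pi_\sigma.$$
The rows of $\Theta$ have sum zero.

On a component where $QP_\sigma$ has only one closed class, all rows of $\Pi_\sigma$ are equal, so $\Theta$ vanishes there. On $C$, the blocks $R_1,R_2$ are absorbing and all other blocks are transient. Hence the rows of $\Theta$ are supported in $\{R_1,R_2\}$.

The chain $QP$ is irreducible on $C$, so the rows of $\Pi\,\Pi_\sigma$ indexed by $C$ are all equal. The rows of $\Pi_\sigma$ indexed by $R_1$ and $R_2$ are different. Thus $\Theta\ne0$.

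\emph{Case 1: $d\ge3$.} By \eqref{eq:spare}, an adjacent colouring realizes the same selection. This contradicts Lemma \ref{lem:N}(iv).

\emph{Case 2: $d=2$, and another component $C'$ has at least two right blocks.} Choose the order on $C'$ to start with two blocks $R,R'$ that have a common neighbour $L$. These are the only neighbours of $L$. Exchanging the two labels at the state of $L$ gives an adjacent colouring. Its selection $\sigma'$ differs from $\sigma$ only in that $\sigma'(L)=R'$.

For the chain $QP_{\sigma'}$, every right block of $C'$ still leads to $R$ or $R'$, and $R$ leads to $R'$. So there is still only one closed class on $C'$. Hence $\sigma'$ gives the same matrix $\Theta$, which contradicts Lemma \ref{lem:N}(iv).

\emph{Case 3: every other component has just one right block.} Let $\tau$ be a selection that is rooted on $C$. The vector $\bar w\Pi_\tau-\bar w$ has sum zero. It vanishes outside $C$, is positive at the root, and is negative at the other right blocks of $C$. This contradicts Lemma \ref{lem:N}(iii) for a colouring that realizes $\tau$.
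\end{proof}

Next we rule out cycles. A short cycle of $\Lambda$ can be made into a closed class on at most three blocks. If it gives no stable pair, then it carries an eigenvalue that occurs nowhere else.

\begin{lemma}\label{lem:forest}
The graph $\Lambda$ has no cycles.
\end{lemma}

\begin{proof}
Suppose that it has one. By Lemma \ref{lem:close}, a shortest cycle has length $2\ell$ with $\ell\in\{2,3\}$. Let its right blocks be $Y=\{R_1,\dots,R_\ell\}$. Let its left blocks be $L_1,\dots,L_\ell$, with $L_i$ adjacent to $R_i$ and $R_{i+1}$, indices being taken modulo $\ell$. Each of these blocks is a single state.

Order $\cR$ with $Y$ first. Let $\sigma$ be the greedy selection, modified by setting $\sigma(L_i)=R_{i+1}$ for all $i$. For a colouring $\Phi$ that realizes $\sigma$, put
$$f_j(R)=\sigma(R\cdot j),\qquad (R\in\cR).$$
The matrix of $f_j$ is $Q_jP_\sigma$. A block outside $Y$ is sent to itself or to an earlier block.

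Also $f_j(R_i)\in\{R_i,R_{i+1}\}$. This is clear for $\ell=2$. For $\ell=3$ there are no $4$-cycles, so $L_{i-1}$ and $L_i$ are the only neighbours of $R_i$ that are adjacent to another member of $Y$. Both values of $f_j(R_i)$ occur as $j$ varies, because $R_i$ is adjacent to $L_{i-1}$ and to $L_i$.

\smallskip
\emph{Claim. For every such order and every colouring that realizes $\sigma$, each $f_j$ permutes $Y$.}

Let $F$ be the set of blocks fixed by all the maps $f_j$. The set $Y\cup F$ is invariant, and every block can be moved into it by a composition of these maps. Start with a minimal image that meets $R_1$, and move its blocks into $Y\cup F$ one at a time. By Lemma \ref{lem:N}(ii), we obtain a minimal image whose set of blocks is $Y_0\cup F_0$, where $\emptyset\neq Y_0\subseteq Y$ and $F_0\subseteq F$. Every $f_j$ is injective on this set.

If some $f_j$ is not injective on $Y$, then $Y_0\ne Y$. Choose $i$ with $R_i\in Y_0$ and $R_{i+1}\notin Y_0$, and choose $k$ with $f_k(R_i)=R_{i+1}$. Then $1_{f_k(Y_0)}-1_{Y_0}$ is a nonzero vector in $\cN_\Phi$. It has sum zero and is supported in $Y$. This contradicts Lemma \ref{lem:N}(iii), and proves the claim.

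\smallskip
Thus each $f_j$ acts on $Y$ as the identity or as the rotation $R_i\mapsto R_{i+1}$. Let $A$ be the set of labels $j$ that rotate. Both $A$ and its complement are nonempty.

At the state of $R_1$, exchange a label $j\in A$ with a label outside $A$. If the new colouring still realized $\sigma$, then the new map $f_j$ would send both $R_1$ and $R_\ell$ to $R_1$, contrary to the claim. So every such exchange changes the selection. This forces
$$(I_m,I_{m-1})=(I_0,I_1),$$
and one of the two exchanged labels must always be $a$. Consequently either $A$ or its complement is $\{a\}$. Put
$$N=\frac1{|A|}\sum_{j\in A}Q_jP_\sigma.$$
This matrix rotates $Y$. Its submatrix indexed by $\cR\setminus Y$ is triangular, with diagonal entries in $[0,1]$.

\emph{Case 1: $d\geq3$.} Let
$$\pi(t)=(t-1)\prod_{R\notin Y}\bigl(t-N(R,R)\bigr),\qquad \Theta=\pi(N).$$
The rows of $\Theta$ have sum zero, because $\pi(1)=0$. They are supported in $Y$, by the Cayley--Hamilton theorem applied to the triangular submatrix. Moreover $\Theta\neq0$, because the rotation has the eigenvalue $e^{2\pi i/\ell}$, which is not a root of $\pi$.

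The exchange in \eqref{eq:spare} does not change $P_a$, $Q_a$ or $\sum_{j\ne a}Q_j$. So it does not change $N$, and we contradict Lemma \ref{lem:N}(iv).

\smallskip
From now on $d=2$. Since $(I_m,I_{m-1})=(I_0,I_1)$, every block, left or right, has at most two neighbours. So our cycle is a component $C$ of $\Lambda$, and $A=\{j\}$ for a single label $j$.

\emph{Case 2: in some other component there are two right blocks $R,R'$ with exactly one common neighbour $L$.} Choose the order so that $R,R'$ come immediately after $Y$. Interchanging $R$ and $R'$ in the order changes the selection only at $L$. The new selection is realized by the adjacent colouring $\Phi'$ obtained by exchanging the labels at the state of $L$.

The claim applies to both $\Phi$ and $\Phi'$. The state of $L$ is not the state of any $R_i$. Otherwise the labels would be exchanged at exactly one member of $Y$, and $f_j$ would not permute $Y$ for $\Phi'$. Therefore the matrix of $f_j$ is the same rotation on $C$ for both colourings.

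Outside $C$, both matrices are triangular with diagonal entries $0$ and $1$. Let $n=|\cR|$. Evaluating $t^n(t-1)^n$ at either matrix gives the same result $\Theta$, which vanishes outside $C$. It is nonzero, and its rows have sum zero and are supported in $Y$. This contradicts Lemma \ref{lem:N}(iv).

\emph{Case 3: every other component has just one right block or is a $4$-cycle.} Since all degrees are at most two, this is the only remaining possibility. Let $\tau$ be a selection that is rooted on $C$ and bijective on each of the other $4$-cycles. Consider
$$\eta=\bar wQP_\tau-\bar wQP.$$
This vector has sum zero. It vanishes on components with one right block. It also vanishes on the other $4$-cycles, since $\bar wQ$ gives equal masses to their two left blocks.

The root of $C$ receives the whole mass of its two neighbours under $P_\tau$, and only half of it under $P$. So $\eta\ne0$, and $\eta$ is supported in $Y$. This contradicts Lemma \ref{lem:N}(iii) for a colouring that realizes $\tau$.
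\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
By Lemmas \ref{lem:close} and \ref{lem:forest}, every component of $\Lambda$ is a tree of diameter at most three. In particular, every component has a right block that is adjacent to all its left blocks.

By Lemma \ref{lem:blocks}(ii), some component $C$ has diameter exactly three. It has a central edge $L_0R_0$, a right leaf $R_1$ attached to $L_0$, and a left leaf $L_1$ attached to $R_0$.

On each component other than $C$, let $\sigma$ send all left blocks to one right block. On $C$, let $\sigma(L_0)=R_1$, and let $\sigma$ send the other left blocks to $R_0$. Put $M=QP_\sigma$ and
$$\eta=\bar wM-\bar wM^2.$$
Outside $C$ we have $M^2=M$, so $\eta$ vanishes there.

On $C$, the vector $\bar wM$ is supported in $\{R_0,R_1\}$. It is positive at $R_0$, because $\sigma(L_1)=R_0$. The block $R_1$ is absorbing, and $M(R_0,R_1)=Q(R_0,L_0)>0$. Hence
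$$\eta=c\,(\delta_{R_0}-\delta_{R_1})\qquad\text{with } c>0.$$
This contradicts Lemma \ref{lem:N}(iii) for a colouring that realizes $\sigma$. So $G$ has no rigid right resolver.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $K$ be a $\leq_S$-minimal synchronizing factor of $G$. It is strongly connected, and it is symmetric by Proposition \ref{pr:sym}.

If $K$ were not bunchy, Theorem \ref{th:stable} would give a right resolver $\Phi:K\to M(K)$ with nontrivial stability relation. By Theorem \ref{th:known}(i), the quotient $K/{\sim_\Phi}$ would be a smaller synchronizing factor of $K$. Therefore $K$ is bunchy.

Theorem \ref{th:known}(iii) now shows that $K$ is unique, and Theorem \ref{th:known}(ii) shows that $B(G)\le_S G$.
\end{proof}

\begin{corollary}
Let $G$ and $G'$ be strongly connected symmetric graphs. There is a strongly connected graph $K$, not necessarily symmetric, with $G\leq_S K$ and $G'\le_S K$ if and only if $O(G)$ and $O(G')$ are isomorphic.
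\end{corollary}

\begin{proof}
If $K$ exists, then $O(G)$ and $O(G')$ are bunchy $\leq_S$-minimal synchronizing factors of $K$. They are isomorphic by Theorem \ref{th:known}(iii).

Conversely, take synchronizing right resolvers from $G$ and $G'$ onto the same graph $O$. Form their fiber product, whose states and edges are the pairs with the same image in $O$. Let $K$ be a strongly connected component that no edge leaves. The projections of $K$ onto $G$ and $G'$ are right resolvers.

Let $x$ be a state of $G$ over $I$. Choose a path from $I$ in $O$ that collapses the fiber of $G'$ over $I$. Its lift from $x$ collapses the fiber of $K$ over $x$. So $G\le_S K$, and likewise $G'\leq_S K$.
\end{proof}

\begin{remark}\label{rem:limit}
The results of section 3 hold for all strongly connected graphs. Symmetry is used to return along a route, and to ensure that a block reached on the way back can be sent forward to the block it came from. This is what produces absorbing blocks for $QP_\sigma$. We do not have a substitute for this in a general directed graph.
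\end{remark}

\section{Examples}

\begin{example}
Take the complete undirected graph on four vertices. Subdivide each edge once, and attach a pendant vertex to each of the four original vertices. The resulting graph $G$ has three fibers over $M(G)$: the original vertices, the midpoints and the pendant vertices. Their sizes are $4$, $6$ and $4$, and the adjacency matrix of $M(G)$ is
$$\begin{bmatrix}0&3&1\\2&0&0\\1&0&0\end{bmatrix}.$$

A bunchy factor must identify the two neighbours of each midpoint. So it identifies all the original vertices, and then also all the midpoints and all the pendant vertices. Thus $B(G)=M(G)$, and Theorem \ref{th:main} gives $O(G)=M(G)$.

Here $M(G)$ is not a cycle of bunches, and $G$ is not weakly almost bunchy. There is no bi-resolving map onto $B(G)$, because such a map has fibers of equal size. So $G$ belongs to none of the classes recalled in the introduction.
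\end{example}

\begin{example}\label{ex:cycle}
In this example the two ends of the route use the same parallel edges.

Let $G$ be the undirected cycle on $\mathbb Z/3n\mathbb Z$, with $n\ge3$. Let $V_I$ consist of the multiples of $3$, and let $V_J$ be its complement. The factor $H$ has two edges $a,b$ from $I$ to $J$, one loop $c$ at $J$, and one edge $e$ from $J$ to $I$.

All routes of length at most two are pinched, while $(I,J,J,I)$ is not. Both kinds of blocks are the points of $V_I$, and $\Lambda$ joins $x$ to $x\pm3$. Exchanging the labels at a state changes both the outward and the return transitions.

Give the label $a$ to the edge $x\to x+1$ for $x\in V_I\setminus\{0\}$, and to the edge $0\to-1$. The stationary distribution is uniform, and
$$1_{V_I}\cdot ace-1_{V_I}=\delta_{-3}-\delta_3.$$
By Lemmas \ref{lem:w} and \ref{lem:witness}, the states $3$ and $-3$ are stable.
\end{example}

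\begin{example}\label{ex:trees}
Let $H$ have two states $I,J$, with two loops $a,b$ at $I$, one loop at $J$, and one edge in each direction between them. Put
$$V_I=\{x,x',z_1,y_1,y_1',z_2,y_2,y_2'\},\qquad V_J=\{v^*:v\in V_I\}.$$
The edges of $G$ are as follows.
\begin{itemize}
\item Each of $x,x'$ has an edge to $x$ and an edge to $x'$.
\item The state $z_i$ has edges to $y_i$ and $y_i'$, and each of these has two edges to $z_i$.
\item There is an edge in each direction between $v$ and $v^*$, between $x^*$ and $z_1^*$, and between $x'^*$ and $z_2^*$.
\item The four remaining states of $V_J$ each carry a loop.
\end{itemize}
This graph is strongly connected and symmetric, but it is not undirected.

For every colouring, the map $a$ on $V_I$ has trees of height one rooted at $z_1$ and at $z_2$, and no taller tree. So this letter never has a unique tallest tree.

The route $(I,I)$ is not pinched, and $\Lambda$ consists of a $4$-cycle and four stars. This is the configuration in Case 2 of Lemma \ref{lem:forest}. The exchange of labels at $z_1$ supplies the adjacent colouring to which Proposition \ref{pr:span} is applied.
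\end{example}

\end{document}
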